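\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
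\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Singularity of harmonic measures on trees]{Singularity of harmonic measures on trees and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singularity problem asks whether a finitely supported random walk on a discrete group of isometries can have its harmonic measure in the natural measure class of the boundary. This paper solves the problem for free actions on simplicial metric trees. Such a walk exists if and only if some vertex of the quotient graph lies on every cycle. Otherwise, every finitely supported walk has harmonic measure of dimension strictly smaller than that of the boundary. Two applications are given. First, a torsion-free lattice in $\PGL_2(\Q_p)$ carries a finitely supported walk with nonsingular harmonic measure on $\PP^1(\Q_p)$ only if one of its orbits contains a whole color class of the Bruhat--Tits tree. Second, a finitely supported admissible walk $\mu$ on a free group attains equality in Guivarc'h's inequality for the standard word metric precisely when the Laplacian is a factor of $1-\mu$ in the group algebra.
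\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Furstenberg \cite{Fur} provides every lattice in $\SL_d(\R)$ with a random walk whose harmonic measure on the flag variety lies in the Lebesgue class. The walks constructed there have infinite support, and Kaimanovich and Le Prince \cite{KLP} conjectured that finite support forces the harmonic measure to be singular. This fails for dense subgroups \cite{BPS,Bou}, so the question is mainly studied for discrete groups; see \cite{GLJ,KT} for results on Fuchsian groups. The same problem arises for lattices in $\PGL_2(\Q_p)$, and more generally for groups acting on trees. Here too the natural boundary measure is harmonic for some walk if infinite support is allowed \cite{CM}. Unlike in the conjecture, some exceptions are forced by the simple random walk on a free group. Accordingly, the theorem of Gou\"ezel, Math\'eus and Maucourant \cite{GMM}, which gives singularity for word metrics on hyperbolic groups, excludes the virtually free ones. Lyons \cite{Lyo} compared the natural measures on the boundary of a tree with the harmonic measure of the simple random walk on its vertices. To our knowledge, the problem for arbitrary finitely supported walks on the acting group has remained open. In this paper we settle it for all torsion-free cocompact tree lattices, with arbitrary edge lengths.

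Let $X$ be a finite connected graph with positive edge lengths, in which every vertex has degree at least $3$. Loops and multiple edges are allowed. The free group $F=\pi_1(X)$ acts on the universal cover $T$ of $X$. Every free action of a finitely generated nonabelian group on a simplicial metric tree takes this form after passing to the minimal subtree and erasing vertices of degree $2$. The boundary $\partial T$ has Hausdorff dimension $\de>0$ with respect to the visual metric, and carries the Patterson--Sullivan measure class.

A {\bf walk} on $F$ is a finitely supported probability measure $\mu$ on $F$ whose support generates a noncyclic subgroup. It is {\bf admissible} if its support generates $F$ as a semigroup. The associated random path converges almost surely to a point of $\partial T$, whose distribution $\nu_\mu$ is the {\bf harmonic measure} of $\mu$. We write $\dim\nu_\mu$ for the infimum of Hausdorff dimensions of Borel sets of full $\nu_\mu$-measure. Finally, a {\bf hub} of $X$ is a vertex that lies on every cycle of $X$.

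\begin{thmA}[Singularity theorem]\label{t:a}
If $X$ has no hub, then every walk $\mu$ on $F$ satisfies $\dim\nu_\mu<\de$, and $\nu_\mu$ is singular to the Patterson--Sullivan class. If $X$ has a hub, then some Patterson--Sullivan measure is the harmonic measure of a symmetric admissible walk.
\end{thmA}

In particular, the answer does not depend on the edge lengths. Theorem \ref{t:a} is proved as Theorem \ref{t:main}. The proof shows that a walk of full dimension forces a factorization of $1-\mu$ in the group algebra $\R[F]$, with one factor determined by $X$. The existence of such a factor is then obstructed in two ways, by positivity if $X$ has two disjoint cycles, and by the module structure if it does not.

Our first application concerns {\bf semiregular} trees, in which the degree is constant and at least $3$ on each of the two color classes of vertices. They include the Bruhat--Tits trees of simple groups of rank one over nonarchimedean local fields.

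\begin{thmA}\label{t:b}
Let $\Gamma$ be a torsion-free cocompact lattice in the automorphism group of a semiregular tree. Then $\Gamma$ carries a walk whose harmonic measure is not singular to the uniform measure if and only if some $\Gamma$-orbit contains a color class.
\end{thmA}

This is Theorem \ref{t:lattice} below. Lattices with torsion are not covered by our argument (Remark \ref{r:torsion}).

The second application describes the exceptional walks. The entropy $h$ and the drift $\ell$ of a walk satisfy Guivarc'h's inequality $h\le\ell v$, where $v$ is the growth rate of the metric \cite{Gui}. The study of the case of equality was proposed by Vershik \cite{Ver}; analytic criteria in terms of the Green function are given in \cite{Led,BHM,GMM}. For free groups there is an algebraic answer.

\begin{thmA}\label{t:c}
Equip the free group $F$ of rank $r\ge2$ with the word metric of a basis, and let $\mu_0$ be the simple random walk. An admissible walk $\mu$ satisfies $h=\ell\log(2r-1)$ if and only if
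$$1-\mu=b(1-\mu_0)c\qquad\text{for some }b,c\in\R[F].$$
\end{thmA}

Theorem \ref{t:class} gives the corresponding statement for every graph $X$.

\section{Preliminaries}\label{s2}

We first collect what is needed about the group algebra $R=\R[F]$, the Patterson--Sullivan measures, and random walks. All modules are left modules.

The ring $R$ is a domain in which every left ideal is free \cite{Coh,Lew}. Free $R$-modules have a well-defined rank because $R$ maps onto $\R$. Call a module $M$ {\bf balanced} if there is an exact sequence
$$0\to R^n\to R^n\to M\to0.$$
The next observation is part of Cohn's correspondence between factorizations and submodules \cite[Chapter 3]{Coh}.

\begin{lem}\label{l:fir}
Let $M=R\nu$ be a balanced cyclic module and $L$ a balanced submodule. Then there are nonzero $a,c\in R$ such that $\Ann\nu=Rac$, $L=Rc\nu$ and $\Ann(c\nu)=Ra$.
\end{lem}

\begin{proof}
The left ideals $J=\Ann\nu$ and $I=\{f\in R\colon f\nu\in L\}$ are free, with $R/J\cong M$ and $I/J\cong L$. Schanuel's lemma gives $J\oplus R^n\cong R^{n+1}$ and $I\oplus R^k\cong J\oplus R^k$ for some $n,k$. Hence $I$ and $J$ have rank $1$. Since $J\subseteq I$, we can write $I=Rc$ and $J=Rac$. As $R$ is a domain, $fc\in Rac$ is equivalent to $f\in Ra$.
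\end{proof}

Let $V$ be the vertex set of $T$, fix $o\in V$, and let $\dist$ be the metric given by the edge lengths. For an oriented edge $e=(x,y)$ of $T$, let $T_e$ be the half-tree containing $y$ that is obtained by deleting $e$, and let $\partial_e\subset\partial T$ be its set of ends. The {\bf successors} of $e$ are the edges $(y,z)$ with $z\neq x$. The nonbacktracking walk on $X$ is irreducible, which means that
\begin{equation}\label{e:min}
\text{for all oriented edges $e,f$ there is $g\in F$ such that $gT_f\subseteq T_e$.}
\end{equation}
The visual distance between two ends is $\exp(-t)$, where $t$ is the length of the common part of their rays from $o$.

The Patterson--Sullivan measures \cite{Coo,Lyo} form a family $(m_x)_{x\in V}$ of finite measures of full support on $\partial T$ such that $gm_x=m_{gx}$ for $g\in F$, and
\begin{equation}\label{e:ps}
\frac{dm_y}{dm_x}=
\begin{cases}
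\exp(\de\dist(x,y)) & \text{on }\partial_e,\\
\exp(-\de\dist(x,y)) & \text{on }\partial T\setminus\partial_e
\end{cases}
\end{equation}
for every edge $e=(x,y)$. Let $\om_x=m_x/\|m_x\|$, and let $\om_e$ be the restriction of $\om_x$ to $\partial_e$, normalized to have mass $1$. By \eqref{e:ps}, the restriction of $\om_z$ to $\partial_e$ is a positive multiple of $\om_e$ for every $z\notin T_e$. Moreover, up to uniform multiplicative constants,
\begin{equation}\label{e:ahl}
\om_o(\partial_e)\asymp(\diam\partial_e)^\de\qquad\text{for $e$ pointing away from $o$.}
\end{equation}
Thus sets of dimension less than $\de$ are $\om_o$-null.

Finite signed measures on $\partial T$ form an $R$-module, and
$$\cL=\spa_\R\{\om_x\colon x\in V\}$$
is a submodule. Let $C_c(V)$ be the space of finitely supported real functions on $V$. It is a free $R$-module of finite rank, with $g\one_x=\one_{gx}$. Define module homomorphisms $\pi\colon C_c(V)\to\cL$ and $\Delta\colon C_c(V)\to C_c(V)$ by
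$$\pi(\vp)=\sum_{x\in V}\vp(x)\om_x,\qquad
\Delta\vp(x)=\sum_{y\sim x}C_{xy}\big(\vp(x)-\vp(y)\big),$$
where
$$C_{xy}=\frac{\|m_x\|\,\|m_y\|}{2\sinh(\de\dist(x,y))}.$$
The weights $C_{xy}$ are positive, symmetric and $F$-invariant. An arbitrary function $u$ on $V$ is {\bf harmonic} at $x$ if $\Delta u(x)=0$.

\begin{lem}\label{l:pres}
\begin{enumerate}[(i)]
\item Let $\vp\in\ker\pi$ and $x\in V$. The ratio $\vp(y)/C_{xy}$ is the same for all neighbors $y$ of $x$ that satisfy $\supp\vp\cap T_{(x,y)}\subseteq\{y\}$.
\item $\Delta$ is injective and $\ker\pi=\Delta C_c(V)$. In particular, $\cL$ is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vp\in C_c(V)$ and $e=(x,y)$ satisfy $\supp\vp\cap T_e\subseteq\{y\}$. By \eqref{e:ps},
\begin{equation}\label{e:res}
\pi(\vp)|_{\partial_e}=\left(\sum_{z\in V}\frac{\vp(z)\exp(-\de\dist(z,x))}{\|m_z\|}+\|m_x\|\frac{\vp(y)}{C_{xy}}\right)m_x|_{\partial_e}.
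\end{equation}
The sum over $z$ does not depend on $y$, so (i) follows.

Formula \eqref{e:res} also shows that $\pi(\Delta\one_x)$ is a multiple of $m_x$. Its total mass is $0$, so $\Delta C_c(V)\subseteq\ker\pi$. Conversely, suppose $\vp\in\ker\pi$ is supported within $n\ge1$ edges of $o$. By (i), we can subtract multiples of $\Delta\one_x$, for vertices $x$ that are $n-1$ edges from $o$, so that the result is supported within $n-1$ edges of $o$. Repeating this leads to a multiple of $\one_o$ in $\ker\pi$, which must be zero. Finally, $\Delta$ is injective by the maximum principle.
\end{proof}

Let $\mu$ be a walk, viewed as an element of $R$. Let $Z_n$ be the product of the first $n$ terms of a sequence of independent $\mu$-distributed elements. Since $\supp\mu$ generates a nonamenable group, Kesten's theorem shows that $\frac12(1+\mu)$ has norm less than $1$ on $\ell^2(F)$. Hence $1-\mu$ is invertible in the group von Neumann algebra of $F$, and its inverse is the {\bf Green function} $G=\sum_{n\ge0}\mu^n$. In particular, the path $Z_no$ is transient. Its steps are bounded, so it converges almost surely to an end $Z_\infty$. The law $\nu_\mu$ of $Z_\infty$ satisfies
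$$(1-\mu)\nu_\mu=0.$$
If $\mu$ is admissible, then $\nu_\mu$ is the only probability measure on $\partial T$ with this property, and it has full support; see \cite{Led,Woe}.

\section{The singularity theorem}\label{s3}

This section is devoted to the proof of Theorem \ref{t:a}. Fix a walk $\mu$ and write $\nu=\nu_\mu$. For an oriented edge $e$ let
$$W_e=\spa_\R\big\{(k\nu)|_{\partial_e}\colon k\in F,\ ko\notin T_e\big\}.$$
Then $gW_e=W_{ge}$. If $T_f\subseteq T_e$, then restriction to $\partial_f$ maps $W_e$ into $W_f$. The idea that a walk of finite range crosses an edge through finitely many states goes back to Derriennic \cite{Der}; see also \cite{Lal}. We need it in the following form.

\begin{lem}\label{l:bal}
Each $W_e$ is a finite-dimensional subspace of $R\nu$, and the module $R\nu$ is balanced.
\end{lem}

\begin{proof}
Let $A=\{g\in F\colon go\in T_e\}$ and $k\notin A$. Almost surely, the indicator of the event $kZ_\infty\in\partial_e$ equals
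$$\sum_{n\ge0}\big(\one_A(kZ_{n+1})-\one_A(kZ_n)\big).$$
Given $Z_0,\dots,Z_{n+1}$, the law of $kZ_\infty$ is $kZ_{n+1}\nu$. Therefore
$$(k\nu)|_{\partial_e}=\sum_{g\in F}\sum_{s\in\supp\mu}G(k^{-1}g)\,\mu(s)\big(\one_A(gs)-\one_A(g)\big)\,gs\nu.$$
Only finitely many pairs $(g,s)$ have $\one_A(gs)\neq\one_A(g)$, and they do not depend on $k$. Since $G$ is finite, this justifies the interchange of sum and expectation. It also proves the first assertion.

The external direct sum $P=\bigoplus_eW_e$ is a free $R$-module of finite rank, because $F$ acts freely on oriented edges with finitely many orbits. Summation defines a homomorphism $\sigma\colon P\to R\nu$. It is onto, as $\nu$ is the sum of $\nu|_{\partial_e}$ over the edges $e$ starting at $o$. Let $S\colon P\to P$ send an element of $W_e$ to the tuple of its restrictions to $\partial_f$, where $f$ runs over the successors of $e$. We claim that
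$$0\to P\xrightarrow{1-S}P\xrightarrow{\ \sigma\ }R\nu\to0$$
is exact. Clearly $\sigma S=\sigma$. If $p=Sp$, then $p=S^np$ for all $n$. The support of $S^np$ leaves every finite set of edges, so $p=0$.

Now let $\sigma(p)=0$. Modulo $(1-S)P$, each component of $p$ can be replaced by its restrictions to the successors. For large $n$, finitely many such replacements produce an element $p'$ supported on the edges that point away from $o$ and end $n$ edges from $o$. The sets $\partial_e$ of these edges are pairwise disjoint. Hence $\sigma(p')=0$ gives $p'=0$, and $p\in(1-S)P$.
\end{proof}

\begin{prop}\label{p:fact}
If $\dim\nu=\de$, then $\cL\subseteq R\nu$. Furthermore, there are nonzero $a,b,c\in R$ and a generator $\eta$ of $\cL$ such that
$$1-\mu=bac,\qquad \Ann\eta=Ra.$$
\end{prop}

\begin{proof}
Suppose first that $\om_e\notin W_e$ for every $e$. For a probability measure $\lambda\in W_e$ let
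$$H_n(\lambda)=\sum_f\sqrt{\lambda(\partial_f)\,\om_e(\partial_f)},$$
where $f$ runs over the $n$th successors of $e$. The functions $H_n$ are continuous and nonincreasing in $n$. Since $\lambda\neq\om_e$, we have $H_n(\lambda)<1$ for large $n$. Probability measures in $W_e$ form a compact set by Lemma \ref{l:bal}, and there are finitely many orbits of edges. Thus there are $n$ and $\theta\in(0,1)$ such that $H_n\le\theta$ on all these sets.

Let $\mathcal P_k$ be the partition of $\partial T$ into the sets $\partial_e$, where $e$ points away from $o$ and ends $1+kn$ edges from $o$. For such $e$ we have $\nu|_{\partial_e}\in W_e$, so induction on $k$ gives
$$\sum_{B\in\mathcal P_k}\sqrt{\nu(B)\,\om_o(B)}\le\theta^k.$$
Consequently, the sets $B\in\mathcal P_k$ with $\om_o(B)>\theta^k\nu(B)$ have total $\nu$-measure at most $\theta^{k/2}$. Diameters of members of $\mathcal P_k$ decay at most exponentially in $k$. By \eqref{e:ahl} there is therefore $\kappa\in(0,\de)$ such that all the other $B\in\mathcal P_k$ satisfy
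$$(\diam B)^{\de-\kappa}\le\nu(B)$$
when $k$ is large. By the Borel--Cantelli lemma, $\nu$-almost every end lies in one of these latter sets for all large $k$. Hence $\dim\nu\le\de-\kappa$, a contradiction.

So $\om_e\in W_e$ for some $e$. By restriction and \eqref{e:min}, $\om_f\in W_f$ for every $f$. Each $\om_x$ is a linear combination of measures $\om_f$, and thus $\cL\subseteq R\nu$. Both modules are balanced by Lemmas \ref{l:pres} and \ref{l:bal}. Since $1-\mu\in\Ann\nu$, the rest follows from Lemma \ref{l:fir} with $\eta=c\nu$.
\end{proof}

The first obstruction comes from evaluating this factorization at characters of $F$. Detecting factors by their singular loci is a familiar method for free algebras \cite{HKV}, and the twisted Laplacians below were studied in \cite{For}.

\begin{lem}\label{l:two}
If $\dim\nu=\de$, then $X$ does not contain two vertex-disjoint cycles.
\end{lem}

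\begin{proof}
For an antisymmetric real function $\alpha$ on the oriented edges of $X$, let $\Delta_\alpha$ act on functions on the vertices of $X$ by
$$\Delta_\alpha f(x)=\sum_{e\colon x\to y}C_e\big(f(x)-\exp(\alpha(e))f(y)\big).$$
Here $C_e$ is the weight of any lift of $e$. The transpose of $\Delta_\alpha$ is $\Delta_{-\alpha}$.

Suppose that $\gamma_1,\gamma_2$ are vertex-disjoint oriented cycles. Let $\alpha_i$ equal $1$ on the edges of $\gamma_i$, $-1$ on their reversals, and $0$ elsewhere. Put
$$D(s,t)=\det\Delta_{s\alpha_1+t\alpha_2}.$$
In $\Delta_{s\alpha_1}$, divide the rows indexed by the vertices of $\gamma_1$ by $\exp(s)$, and let $s\to\infty$. The limit is block triangular. One diagonal block is a weighted cyclic permutation matrix with determinant $-\prod_{e\in\gamma_1}C_e$. The other is a proper principal submatrix of $\Delta_0$, hence positive definite. Therefore $D(s,0)<0$ for large $s$. The same computation for $\Delta_{s\alpha_1+s\alpha_2}$ has two cyclic blocks, and gives $D(s,s)>0$ for large $s$. It follows that $\Delta_\alpha$ and $\Delta_{-\alpha}$ are singular for some $\alpha=s\alpha_1+t\alpha_2$ with $s>0$.

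Let $A\colon V\to\R$ be a function whose increments along edges are given by the lift of $\alpha$. Then $A(gx)=A(x)+\tau(g)$ for a homomorphism $\tau\colon F\to\R$. Let $\chi\colon R\to\R$ be the ring homomorphism with $\chi(g)=\exp(\tau(g))$. Lift a nonzero $f\in\ker\Delta_\alpha$ to $V$ and set $u=\exp(A)f$. Then $u$ is harmonic everywhere and $u(gx)=\chi(g)u(x)$. By Lemma \ref{l:pres}(ii), $\om_x\mapsto u(x)$ extends to a nonzero linear functional $\Lambda$ on $\cL$, and
$$\Lambda(q\lambda)=\chi(q)\Lambda(\lambda)\qquad\text{for }q\in R,\ \lambda\in\cL.$$
Let $a,b,c,\eta$ be as in Proposition \ref{p:fact}. Since $\eta$ generates $\cL$, we have $\Lambda(\eta)\neq0$. Thus $a\eta=0$ implies $\chi(a)=0$, and consequently $\chi(\mu)=1$. Combining this with the same conclusion for $-\alpha$ gives
$$\sum_{g\in F}\mu(g)\cosh\tau(g)=1.$$
Hence $\tau$ vanishes on $\supp\mu$, and $A(Z_no)=A(o)$ for all $n$.

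Every vertex on the ray from $o$ to $Z_\infty$ is within a fixed distance of some $Z_no$. So there is a constant $K$ such that $\nu$ is supported on the closed set of ends along whose rays $|A|\le K$. This set is nowhere dense, since by \eqref{e:min} every $\partial_e$ contains an end whose ray eventually winds around $\gamma_1$. Therefore every measure in $R\nu$ has nowhere dense support. This contradicts $\om_o\in R\nu$.
\end{proof}

The second obstruction is that $\cL$ is rarely cyclic. The first step in its proof uses a farthest translate, as in the geometric proofs of Cohn's theorem \cite{HA,AD}.

\begin{lem}\label{l:gen}
Suppose that $X$ does not contain two vertex-disjoint cycles. If $a\eta=0$ for nonzero $a\in R$ and $\eta\in\cL$, then $\eta$ is a multiple of $\om_x$ for a vertex $x$ lying over a hub.
\end{lem}

\begin{proof}
Let $d$ be the metric on $T$ in which every edge has length $1$. Write $a=\sum_ga_gg$. Choose $\vp\in\pi^{-1}(\eta)$ whose support has the smallest possible $d$-diameter $2\rho$, and let $\Phi=a\vp\in\ker\pi$.

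{\it Step 1: $\rho<1$.} Suppose that $\rho\ge1$. The support of $\vp$ lies in a ball $B$ of radius $\rho$. Its center $z$ is a vertex or the midpoint of an edge, and $d(z,w)\in\rho+\Z$ for all $w\in V$. The points $gz$ for $g\in\supp a$ are distinct, and there are at least two of them. Let $p$ be one of them. After translating $a$ and $p$ by an element of $F$, we can assume that $1\in\supp a$ and
$$d(p,gz)\le d(p,z)\qquad\text{for all }g\in\supp a.$$
In particular, $p\neq z$. Call a vertex $y$ {\it outer} if $z\in[p,y]$ and $d(z,y)=\rho$.

Let $w$ be a vertex with $z\in[p,w]$ and $d(z,w)\ge\rho$. If $w\in gB$ for some $g\in\supp a$, then
$$d(p,z)+\rho\le d(p,w)\le d(p,gz)+d(gz,w)\le d(p,z)+\rho.$$
So equality holds throughout. Thus $w$ is outer and $gz=z$, that is, $g=1$. Consequently $\Phi=a_1\vp$ on the outer vertices, and $\Phi$ vanishes beyond them.

Root $T$ at $p$. If $x$ is the parent of an outer vertex, then all children of $x$ are outer because $\rho\ge1$. By Lemma \ref{l:pres}(i) applied to $\Phi$, the ratio $\vp(y)/C_{xy}$ is constant on the children $y$ of $x$. Subtracting suitable multiples of the functions $\Delta\one_x$ from $\vp$ gives $\vp'\in\pi^{-1}(\eta)$ that is supported on the non-outer vertices of $B$. Let $z'\in[z,p]$ satisfy $d(z,z')=\frac12$. A non-outer vertex of $B$ is either within $\rho-1$ of $z$, or lies in the direction of $p$ from $z$. In both cases it is within $\rho-\frac12$ of $z'$. This contradicts the minimality of $\rho$.

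{\it Step 2: $\rho\neq\frac12$.} Otherwise $\supp\vp$ consists of the two endpoints of an edge. Call its translates by the elements of $\supp a$ {\it active}; they are distinct as unoriented edges. Root $T$ at $o$. Let $y$ be an endpoint of an active edge at maximal distance from $o$, and let $x$ be its parent. Then $xy$ is the only active edge at $y$, so $\Phi(y)\neq0$. By Lemma \ref{l:pres}(i), $\Phi$ is nonzero at every child of $x$. Hence all edges from $x$ to its children are active.

There are at least two such edges, and they lie over the same edge of $X$. That edge is therefore a loop, and $x$ has degree $3$. Deleting the image of $x$ from $X$ leaves a nonempty graph with all degrees at least $2$. It contains a cycle disjoint from the loop, a contradiction.

{\it Step 3.} We can now assume that $\vp=\one_x$. Let $v$ be the image of $x$ in $X$, and let $O=Fx$. By Lemma \ref{l:pres}(ii), $\Phi=\Delta\psi$ for a nonzero $\psi\in C_c(V)$, which is harmonic outside $O$. By the maximum principle, $\psi$ does not vanish identically on $O$.

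Suppose that $v$ is not a hub. Then some component $Y$ of $X-v$ contains a cycle. If only one edge joined $v$ to $Y$, then $X-Y$ would have all degrees at least $2$, and would contain a second, disjoint cycle. So at least two edges join $v$ to $Y$. Therefore every vertex of $O$ has two neighbors in infinite components of $T-O$.

Choose $y\in O\cap\supp\psi$ at maximal distance from $o$; we can assume that $\psi(y)>0$. Some child of $y$ lies in an infinite component $U$ of $T-O$. Let $\overline U$ consist of the vertices of $U$ and their neighbors. The vertices of $\overline U\cap O$ other than $y$ are farther from $o$ than $y$, so $\psi$ vanishes on them. Since $U$ is infinite and $\psi$ has finite support, the minimum of $\psi$ on $\overline U$ is at most $0$ and is attained in $U$. As $\psi$ is harmonic on $U$, it is constant on $\overline U$. This contradicts $\psi(y)>0$.
\end{proof}

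Conversely, a hub gives rise to a walk. It is the first return to one orbit of the random walk on $T$ with conductances $C_{xy}$.

\begin{lem}\label{l:hub}
Let $x\in V$ lie over a hub. Then there is a symmetric admissible walk $\mu_x$ with harmonic measure $\om_x$ such that $\Ann\om_x=R(1-\mu_x)$.
\end{lem}

\begin{proof}
Let $O=Fx$. Deleting a hub from $X$ leaves a forest, so the components of $T-O$ are finite. Hence there is a unique $\psi_x\in C_c(V)$ that agrees with $\one_x$ on $O$ and is harmonic outside $O$. It is nonnegative, and it is positive on the components adjacent to $x$. Put $C_x=\sum_{y\sim x}C_{xy}$ and
$$\mu_x(g)=\frac1{C_x}\sum_{y\sim gx}C_{gx,y}\,\psi_x(y).$$
Then $\mu_x\ge0$ and
\begin{equation}\label{e:mux}
\Delta\psi_x=C_x(1-\mu_x)\one_x.
\end{equation}
Applying $\pi$ gives $\mu_x\om_x=\om_x$, so $\mu_x$ has mass $1$. It is symmetric because $\Delta\psi_x(gx)=\langle\Delta\psi_x,g\psi_x\rangle$ and $\Delta$ is symmetric. Its support contains every $g\neq1$ for which $[x,gx]$ has no interior vertex in $O$, and these elements generate $F$ as a semigroup. Thus $\mu_x$ is an admissible walk with harmonic measure $\om_x$.

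If $a\om_x=0$, then $a\one_x=\Delta\psi$ for some $\psi\in C_c(V)$. The function $\psi$ is harmonic outside $O$, so $\psi=b\psi_x$ for $b=\sum_g\psi(gx)g$. By \eqref{e:mux}, $a=C_xb(1-\mu_x)$.
\end{proof}

\begin{thm}\label{t:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\dim\nu_\mu=\de$ for some walk $\mu$ on $F$;
\item $\nu_\mu$ is not singular to $\om_o$ for some walk $\mu$ on $F$;
\item $\nu_\mu=\om_x$ for some $x\in V$ and some symmetric admissible walk $\mu$ on $F$;
\item $X$ has a hub.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{l:hub} gives (iv)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from \eqref{e:ps} and \eqref{e:ahl}.

(i)$\Rightarrow$(iv) By Lemma \ref{l:two}, $X$ does not contain two vertex-disjoint cycles. By Proposition \ref{p:fact}, a generator of $\cL$ has a nonzero annihilator. Hence $X$ has a hub by Lemma \ref{l:gen}.
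\end{proof}

\begin{exa}
In rank $2$, the figure eight and the theta graph have hubs, and the dumbbell does not. For the dumbbell with unit edge lengths, there are a basis $s,t$ of $F$ and adjacent vertices $x,y$ such that
$$(3-s-s^{-1})\om_x=\om_y,\qquad(3-t-t^{-1})\om_y=\om_x.$$
Thus $\cL=R\om_x$ is cyclic, and walks of full dimension are excluded by Lemma \ref{l:two}. On the other hand, the complete graph on four vertices has neither a hub nor two vertex-disjoint cycles, so there Lemma \ref{l:gen} is the one that applies.
\end{exa}

\section{Tree lattices}\label{s4}

In this section $T$ is a semiregular tree with degrees $d_1\ge d_2\ge3$ and unit edge lengths. The {\bf uniform measure} $u_x$ seen from $x\in V$ is the probability measure on $\partial T$ that is invariant under all automorphisms of $T$ fixing $x$. The measures
$$m_x=\frac{\deg x}{\sqrt{\deg x-1}}\,u_x$$
satisfy \eqref{e:ps} with $\de=\frac12\log\big((d_1-1)(d_2-1)\big)$. Hence $\om_x=u_x$.

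\begin{thm}\label{t:lattice}
For a torsion-free cocompact lattice $\Gamma$ in the automorphism group of $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item some walk on $\Gamma$ has harmonic measure of dimension $\de$;
\item some walk on $\Gamma$ has harmonic measure not singular to $u_o$;
\item some $\Gamma$-orbit contains a color class of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Point stabilizers in $\Gamma$ are finite, hence trivial. So Theorem \ref{t:main} applies to $X=\Gamma\backslash T$, and we need to show that (iii) is equivalent to the existence of a hub. If (iii) holds, then the corresponding vertex of $X$ meets every edge, so it is a hub.

Conversely, let $v$ be a hub. If $v$ is the only vertex of $X$, then (iii) is clear. Otherwise $X-v$ is a forest with $n\ge1$ vertices, and thus has at most $n-1$ edges. If $k$ edges join $v$ to this forest, then
\begin{equation}\label{e:count}
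\deg v\ge k\ge2+\sum_{w\neq v}(\deg w-2).
\end{equation}
If $d_1=d_2$, then \eqref{e:count} forces $n=1$ and $k=\deg v$. So $X$ has two vertices and no loops, and the two orbits are the color classes. If $d_1>d_2$, then both degrees occur in $X$, and \eqref{e:count} shows that no $w\neq v$ has degree $d_1$. So $\Gamma$ is transitive on the vertices of degree $d_1$.
\end{proof}

Let $K$ be a nonarchimedean local field. The Bruhat--Tits tree of $\PGL_2(K)$ is regular, its boundary is $\PP^1(K)$, and its uniform measures lie in the Haar class \cite[Chapter II]{Ser}.

\begin{cor}
Let $\Gamma$ be a torsion-free cocompact lattice in $\PGL_2(K)$ with at least three orbits on the vertices of the Bruhat--Tits tree. Then the harmonic measure of every walk on $\Gamma$ is singular to the Haar class of $\PP^1(K)$, and has dimension smaller than that of $\PP^1(K)$.
\end{cor}

In particular, this applies to every subgroup of finite index at least $3$ in a torsion-free cocompact lattice. Exceptions do occur: for $p\equiv1\pmod4$, the group $\PGL_2(\Q_p)$ contains a free subgroup that acts simply transitively on the vertices \cite{LPS}.

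\begin{rem}\label{r:torsion}
Freeness of the action is used essentially in Lemmas \ref{l:fir}, \ref{l:two} and \ref{l:gen}. For example, a lattice with torsion need not have any nonzero homomorphism to $\R$. We do not know the right criterion for such lattices.
\end{rem}

\section{Walks of maximal entropy}\label{s5}

We return to a general graph $X$. The {\bf entropy} and the {\bf drift} of a walk $\mu$ are
$$h=-\lim_{n\to\infty}\frac1n\sum_g\mu^n(g)\log\mu^n(g),\qquad
\ell=\lim_{n\to\infty}\frac1n\sum_g\mu^n(g)\dist(o,go).$$
For an admissible walk one has $\dim\nu_\mu=h/\ell$; see \cite{Led} for Cayley trees and \cite{Tan} in general.

\begin{thm}\label{t:class}
For an admissible walk $\mu$ on $F$, the following are equivalent:
\begin{enumerate}[(i)]
\item $h=\ell\de$;
\item $\nu_\mu$ is equivalent to $\om_o$;
\item $1-\mu=b(1-\mu_x)c$ for some $b,c\in R$ and some $x\in V$ lying over a hub.
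\end{enumerate}
\end{thm}

\begin{proof}
Write $\nu=\nu_\mu$. Condition (i) says that $\dim\nu=\de$, so (ii) implies (i).

(i)$\Rightarrow$(iii) By Proposition \ref{p:fact}, $1-\mu=bac$, where $Ra$ is the annihilator of a generator $\eta$ of $\cL$. By Lemmas \ref{l:two} and \ref{l:gen}, $\eta$ is a multiple of $\om_x$ for some $x$ lying over a hub. Hence $a\in R(1-\mu_x)$ by Lemma \ref{l:hub}.

(iii)$\Rightarrow$(ii) We can take $o=x$. Let $G$ and $G_x$ be the Green functions of $\mu$ and $\mu_x$. In the group von Neumann algebra of $F$ we have $b(1-\mu_x)cG=1$. This algebra is finite, so one-sided inverses in it are two-sided. Thus $(1-\mu_x)cGb=1$, that is,
\begin{equation}\label{e:green}
G_x=cGb.
\end{equation}
For $s,t\in F$, admissibility provides $i,j$ with $\mu^i(s)\mu^j(t)>0$, and
$$G(g)\ge\mu^i(s)\,G(s^{-1}gt^{-1})\,\mu^j(t)\qquad\text{for all }g\in F.$$
Since $b$ and $c$ have finite support, \eqref{e:green} shows that for each finite $E\subset F$ there is a constant $K$ such that
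$$\sum_{t\in E}G_x(gt)\le KG(g)\qquad\text{for all }g\in F.$$

Fix representatives of the finitely many orbits of oriented edges. Let $e=ge_0$ point away from $o$, where $e_0$ is one of these representatives. A $\mu_x$-path converging to a point of $\partial_e$ has to jump across $e$. So it visits $gE$, for a finite set $E$ that does not depend on $e$. Therefore
$$\om_o(\partial_e)\le\sum_{t\in E}G_x(gt)\le KG(g).$$
On the other hand, a $\mu$-path visits $g$ with probability $G(g)/G(1)$, so
$$\nu(\partial_e)\ge\frac{G(g)}{G(1)}\,\nu(\partial_{e_0}).$$
Here $\nu(\partial_{e_0})>0$ because $\nu$ has full support. It follows that $\om_o\le K'\nu$ for some constant $K'$.

In particular, the absolutely continuous part of $\nu$ with respect to $\om_o$ is nonzero. It is annihilated by $1-\mu$, since $F$ preserves the class of $\om_o$. By uniqueness of the stationary measure, it equals $\nu$. Hence $\nu$ and $\om_o$ are equivalent.
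\end{proof}

If $X$ is a bouquet of $r$ loops of length $1$, then $T$ is the Cayley tree of $F$, $\de=\log(2r-1)$, and the walk $\mu_x$ at the identity vertex is the simple random walk $\mu_0$. The other $\mu_x$ are its conjugates. Thus Theorem \ref{t:c} is a special case of Theorem \ref{t:class}.

\begin{exa}
In the setting of Theorem \ref{t:c}, let $s$ be a basis element and $c=1+\frac1{2r}s$. Then
$$\mu=\mu_0+\tfrac1{2r}(\mu_0s-s)$$
is an admissible walk with $1-\mu=(1-\mu_0)c$, so $h=\ell\log(2r-1)$. The measure $c\nu_\mu$ is $\mu_0$-stationary, which gives
$$\nu_\mu=\frac{2r+1}{2r}\sum_{n\ge0}\Big(\frac{-1}{2r}\Big)^ns^n\nu_{\mu_0}.$$
In contrast, if an admissible walk satisfies $1-\mu=b(1-\mu_0)$, then $\nu_\mu=\nu_{\mu_0}$.
\end{exa}

\end{document}
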